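\documentclass[leqno]{amsart}
\usepackage{amssymb,amsmath,amscd,amsthm,mathrsfs}

\newcommand{\x}{\overline x_0}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\holim}{\operatorname*{holim}}
\newcommand{\hF}{\widehat F}
\newcommand{\hG}{\widehat G}
\newcommand{\W}{\overline W}
\newcommand{\bbe}{\mathbb{E}}
\newcommand{\bbn}{\mathbb{N}}
\newcommand{\bbq}{\mathbb{Q}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\scrk}{\mathscr{K}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Loop spaces of reduced suspensions]{Loop spaces of reduced suspensions are groups of infinite words}
\author{Claude}
\date{Autonomous unpublished manuscript}

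\begin{abstract}
We determine the weak homotopy type of the reduced suspension $\Sigma X$ of an arbitrary based Hausdorff space. It is the classifying space of a simplicial group whose $n$-simplices are infinite words in the singular $n$-simplices of $X$. This extends the James--Milnor theorem to spaces that are not well-pointed. We use it to prove Freudenthal's suspension theorem without a cofibration hypothesis, and we compute the homotopy groups of iterated reduced suspensions in the stable range. We also show that, for $n\geq 2$, the $p$-completed $n$-sphere is weakly equivalent to the reduced suspension of an $n$-dimensional Peano continuum. In particular, a reduced suspension can have nonzero cup products of every length.
\end{abstract}

\maketitle

\section{Introduction}

For a well-pointed space $(X,x_0)$, two classical theorems govern the homotopy groups of the reduced suspension $\Sigma X$. The theorem of James \cite{James}, in Milnor's form \cite{Milnor}, identifies $\Omega\Sigma X$ with the simplicial group of finite words in the singular simplices of $X$. Freudenthal's theorem says that suspension preserves homotopy groups in a range. Both fail for degenerate basepoints, where the weak homotopy type of $X$ no longer determines that of $\Sigma X$.
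\begin{enumerate}
\item The convergent sequence $\bbe_0=\bbn\cup\{\infty\}$, based at $\infty$, is weakly equivalent to a discrete space. However, $\Sigma^n\bbe_0$ is the $n$-dimensional earring $\bbe_n$, which for $n\geq2$ has nonzero rational homology in infinitely many degrees \cite{BM}.
\item The unreduced cone on $\bbe_0$, based at the limit point of its base, is contractible. The fundamental group of its reduced suspension is the uncountable archipelago group \cite{BG}.
\item Corson and Hojka \cite{CH} sketch a space $X$ with trivial homotopy groups for which $\pi_2(\Sigma X)\neq 0$.
\end{enumerate}

The fundamental group of $\Sigma X$ is now well understood. Brazas and Gillespie \cite{BG} proved that, for every Hausdorff $X$, it is a direct limit of finitely generated free groups and copies of the earring group $\pi_1(\bbe_1)$. They also showed that it vanishes exactly when $X$ is sequentially $0$-connected at $x_0$. Corson and Hojka \cite{CH} described it by infinite words when $X$ is totally path disconnected and first countable at $x_0$. In higher degrees, the closest earlier work concerns shrinking wedges and related spaces. Eda and Kawamura \cite{EK} found the first nonzero homotopy group of $\bbe_n$, and Kawamura \cite{Kaw} studied the next one. Brazas \cite{Bseq,Bwedge} treated $\pi_n$ of shrinking wedges of complexes with $(n-1)$-connected universal covers. To our knowledge, no description of the higher homotopy groups of a general reduced suspension has been given.

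We show that the entire weak homotopy type of $\Sigma X$ is assembled from free groups and earring groups. A \emph{letter} of degree $n$ is a singular $n$-simplex of $X$ other than the constant simplex at $x_0$. A \emph{word} assigns a letter, with exponent $\pm1$, to each element of a countable linearly ordered set. We require that every neighborhood of $x_0$ contain the images of the letters in all but finitely many positions. Two words are identified if, for each finite set of letters, they give the same element of the free group once all other letters are deleted. Under concatenation these classes form a group $\hF_n(X)$, which is a directed union of finitely generated free groups and earring groups. Faces and degeneracies act letter by letter, with the constant simplex at $x_0$ deleted. The result is a simplicial group $\hF(X)$, whose classifying space we denote by $\W\hF(X)$.

\begin{theorem}\label{main}
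For every based Hausdorff space $(X,x_0)$, the reduced suspension $\Sigma X$ is naturally weakly equivalent to $\W\hF(X)$. Consequently, for all $n\geq0$,
\[
\pi_{n+1}(\Sigma X,\x)\cong\pi_n\big(\hF(X)\big)
\qquad\text{and}\qquad
H_{n+1}(\Sigma X)\cong\pi_n\big(\hF(X)^{\mathrm{ab}}\big).
\]
\end{theorem}

The groups on the right are defined algebraically, from kernels and images of face maps (see Section \ref{simp}). As with Milnor's theorem, this is a model for the homotopy type, and evaluating it in all degrees includes computing the homotopy groups of spheres. Our first application is Freudenthal's theorem, with connectedness replaced by the sequential connectedness of \cite{Bseq} (Definition \ref{seqdef}).

\begin{theorem}\label{freud}
Let $c\geq1$ and let $X$ be a Hausdorff space that is sequentially $(c-1)$-connected at $x_0$. Then $\Sigma X$ is sequentially $c$-connected at $\x$. The suspension homomorphism $E:\pi_i(X)\to\pi_{i+1}(\Sigma X)$ is bijective for $i\leq 2c-2$ and surjective for $i=2c-1$.
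\end{theorem}

For $c=1$, the first assertion is due to Brazas and Gillespie \cite{BG}. Iterated suspensions require no hypothesis on connectedness, and their stable groups can be expressed through the ordinary stable homotopy groups $\pi^s_*$ of pairs.

\begin{theorem}\label{stable}
Let $(X,x_0)$ be a based Hausdorff space. Then $\Sigma^nX$ is sequentially $(n-1)$-connected for all $n\geq1$, and $E:\pi_{n+k}(\Sigma^nX)\to\pi_{n+k+1}(\Sigma^{n+1}X)$ is an isomorphism for $n\geq k+2\geq 2$. If $x_0$ has a decreasing base of open neighborhoods $U^1,U^2,\dots$, then in this range there is an exact sequence
\[
0\to{\varprojlim_j}^1\,\pi^s_{k+1}(X,U^j)\to\pi_{n+k}(\Sigma^nX)\to\varprojlim_j\pi^s_k(X,U^j)\to0 .
\]
\end{theorem}

Since $\pi_1(\Sigma X)$ is locally free \cite{BG}, one might expect every map from a finite complex to $\Sigma X$ to factor, up to homotopy, through the suspension of a complex. Our last result shows that this is false.

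\begin{theorem}\label{padic}
For every prime $p$ and every $n\geq2$, there is an $n$-dimensional based Peano continuum $X$ such that $\Sigma X$ is weakly equivalent to the $p$-completion of $S^n$. When $n=3$, the ring $H^*(\Sigma X;\bbq)$ has nonzero products of arbitrarily many classes of degree $3$.
\end{theorem}

The proofs rest on one principle. Consider infinite systems of equations, indexed by finitely branching trees, whose unknowns lie deeper and deeper in a tower of homotopy groups. Such systems have unique solutions both in subspaces that shrink to a point and in groups of infinite words. Together with excision, this property determines a weak homotopy type. Equations indexed by a ray go back to Higman \cite{Higman}, and Herfort and Hojka \cite{HH} used their solvability to study wild homology. Branching and uniqueness are what we add. The method is not limited to suspensions. For instance, it extends the description of the fundamental group of a shrinking wedge \cite{MM,Eda} to the whole loop space (Corollary \ref{wedge}).

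\section{Notation and Preliminaries}

Spaces, maps and homotopies are based, and $X$ always denotes a Hausdorff space with basepoint $x_0$. A countable family of subsets of $X$, or of maps to $X$, \emph{clusters at} $x_0$ if each neighborhood of $x_0$ contains all but finitely many of the sets, or images.

\begin{definition}[\cite{Bseq}]\label{seqdef}
The space $X$ is \emph{sequentially $n$-connected} at $x_0$ if, for $0\leq j\leq n$, every sequence of maps $S^j\to X$ that clusters at $x_0$ extends to a sequence of maps $D^{j+1}\to X$ that clusters at $x_0$.
\end{definition}

Homotopy-theoretic statements about a space $Y$ refer to its singular complex $\Sing Y$. A simplicial set is \emph{reduced} if it has one vertex. Let $RY\subseteq\Sing Y$ consist of the simplices with all vertices at the basepoint. This inclusion is a weak equivalence when $Y$ is path connected. We use freely that a cover by two open sets gives a homotopy pushout square \cite{DI}, as does a pushout along a relative CW inclusion. We also use the pasting law: if the first of two adjacent squares is a homotopy pushout, then the second is one exactly when the composite is \cite[Chapter 13]{Hir}.

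\subsection{Reduced suspensions}\label{susp}

For $n\geq1$, the iterated reduced suspension is
\[
\Sigma^nX=\frac{X\times I^n}{\{x_0\}\times I^n\cup X\times\partial I^n},
\]
with quotient map $q$ and basepoint $\x$. It is Hausdorff, and $q$ identifies $(X\setminus\{x_0\})\times(0,1)^n$ with the complement of $\x$. If $x_0\in U\subseteq X$, we write $\Sigma^n_XU$ for $q(U\times I^n)$ with the subspace topology. This is $\Sigma^nU$ when $U$ is compact. By the tube lemma, if the sets $U_m$ cluster at $x_0$, then the sets $\Sigma_X^nU_m$ cluster at $\x$.

The following deformation plays the role of the sliding homotopies in \cite{BG}. Let $r:I\to I$ be $0$ on $[0,1/3]$, $1$ on $[2/3,1]$, and linear in between. Define $\rho_s:I^n\to I^n$ by applying $t\mapsto(1-s)t+sr(t)$ in each coordinate, and put $J=[1/3,2/3]^n$. Each $\rho_s$ preserves $\partial I^n$ and $I^n\setminus J$, and $\rho_1$ maps $I^n\setminus J$ into $\partial I^n$. We obtain a homotopy $\rho_s$ of $\Sigma^nX$ that starts at the identity and preserves every $\Sigma_X^nU$. For an open neighborhood $V$ of $x_0$, the set
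\[
N(V)=q\big(V\times I^n\cup X\times(I^n\setminus J)\big)
\]
is an open neighborhood of $\x$. It is preserved by $\rho_s$, and $\rho_1(N(V))\subseteq\Sigma_X^nV$.

Let $\scrk$ be the set of compact metrizable subspaces of $X$ containing $x_0$. A continuous Hausdorff image of a compact metrizable space is compact metrizable. Hence $\scrk$ is directed, and any family of singular simplices clustering at $x_0$ lies in a member of $\scrk$.

\begin{lemma}\label{compact}
For each map $f$ from a compact metrizable space to $\Sigma^nX$, there is $A(f)\in\scrk$ such that $\rho_1f$ has image in $\Sigma^nA(f)$. If a sequence $f_m$ clusters at $\x$, then so do the homotopies $\rho_sf_m$, and the sets $A(f_m)$ cluster at $x_0$. Moreover, $\varinjlim_{A\in\scrk}\pi_i(\Sigma^nA)\cong\pi_i(\Sigma^nX)$ for all $i$.
\end{lemma}

\begin{proof}
The set $C=q(X\times J)$ is closed. The projection $C\to X$ is continuous away from $\x$, and it is continuous at $\x$ because it maps $C\cap N(V)$ into $V$. Let $A(f)$ be the image of the compact set $f^{-1}(C)$ under $f$ followed by this projection, together with $x_0$. Then $A(f)\in\scrk$ and $\rho_1f$ has image in $\Sigma^nA(f)$. If $f$ has image in $N(V)$, then $A(f)\subseteq V$, so the sets $A(f_m)$ cluster at $x_0$. The homotopies $\rho_sf_m$ cluster because $\rho_s$ fixes $\x$ and $I$ is compact. For the last statement, apply $\rho_1$ to maps of spheres and to homotopies between them, and recall that $\rho_s$ preserves each $\Sigma^nA$.
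\end{proof}

\subsection{Infinite words}\label{words}

We use the infinite words of \cite{Eda,CC}. A \emph{filtered set} is a based set $S$ with subsets $S=S^0\supseteq S^1\supseteq\cdots$ whose intersection is the basepoint. The other elements are \emph{letters}, and $F(S)$ is the free group on them. A \emph{word} assigns a letter with exponent $\pm1$ to each element of a linearly ordered set so that, for every $k$, all but finitely many positions carry letters of $S^k$. Deleting those letters from a word $w$ leaves an element $p_k(w)\in F(S/S^k)$. We identify $w$ and $w'$ if $p_k(w)=p_k(w')$ for all $k$. This is equivalent to the condition on finite sets of letters given in the introduction. The classes form a group $\hF(S)\supseteq F(S)$, with subgroups $\hF(S^k)$.

A homomorphism $F(S)\to F(T)$ that carries each $F(S^k)$ into $F(T^k)$ extends to $\hF(S)\to\hF(T)$ by substitution. The extension is well defined because it is compatible with the maps $p_k$. The next fact is standard.

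\begin{lemma}\label{freeprod}
Let $\Phi^k$ be the free group on $S^k\setminus S^{k+1}$. Then $\hF(S^k)=\hF(S^{k+1})*\Phi^k$.
\end{lemma}

\begin{proof}
A word in $S^k$ has only finitely many positions outside $S^{k+1}$, so the two subgroups generate. Take an alternating product of nontrivial elements of these subgroups, and choose $l>k$ so large that $p_l$ kills none of the factors. Then $p_l$ sends the product to a nontrivial element of $F(S^{k+1}/S^l)*\Phi^k$.
\end{proof}

A \emph{shrinking filtration} of $X$ is a sequence of based subsets $X=X^0\supseteq X^1\supseteq\cdots$ clustering at $x_0$. It makes $\Sing_nX$ a filtered set. The group $\hF_n(X)$ of the introduction is the directed union of the groups $\hF(\Sing_nX)$ over all shrinking filtrations. If $X$ is first countable at $x_0$, a single filtration by a neighborhood base suffices. In general, $\hF(X)$ is also the directed union of the $\hF(A)$, $A\in\scrk$.

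Any substitution of simplices for simplices that preserves clustering at the basepoint is well defined on classes of words, since only finitely many letters of a given word are sent to any one letter. In particular, $\hF(X)$ is a functor of $X$. For a based subcomplex $L\subseteq\Sing X$, let $\hF(X;L)$ be the simplicial subgroup represented by words with letters in $L$.

The words on a fixed clustering set of letters form a finitely generated free group or the earring group, which is locally free \cite{CC}. Thus every $\hF_n(X)$ is locally free.

\subsection{Simplicial groups}\label{simp}

We recall some facts from \cite{Kan} and \cite[Sections III.5, V.4--V.6]{GJ}. For a simplicial group $\Gamma$, put $N_m=\bigcap_{i\geq1}\ker d_i\subseteq\Gamma_m$ and $Z_m=N_m\cap\ker d_0$, with $Z_0=\Gamma_0$. Then $\pi_m(\Gamma)=Z_m/d_0N_{m+1}$. The classifying space $\W\Gamma$ is reduced, and $\pi_{m+1}(\W\Gamma)\cong\pi_m(\Gamma)$. Under this isomorphism the fundamental group acts by conjugation by degeneracies of vertices. Also, $\W\Gamma$ is naturally weakly equivalent to the diagonal of the degreewise nerve of $\Gamma$ \cite{St}.

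Kan's loop group $GK$ of a reduced simplicial set $K$ has $(GK)_m=F(K_{m+1}/s_0K_m)$, and there is a natural weak equivalence $K\to\W GK$. The Kan suspension $\Sigma L$ of a based simplicial set is reduced and satisfies $|\Sigma L|\cong\Sigma|L|$. Its loop group $G\Sigma L$ is Milnor's group $FL$, with $(FL)_m=F(L_m)$.

A \emph{filtered simplicial set} has subcomplexes $K=K^0\supseteq K^1\supseteq\cdots$ whose intersection is the basepoint. Maps between filtered simplicial sets preserve the filtrations. If $K$ is reduced, each $K_{m+1}/s_0K_m$ is a filtered set, and the structure maps of $GK$ preserve the subgroups $GK^k$. We may therefore define a simplicial group and a natural map by
\[
(\hG K)_m=\hF(K_{m+1}/s_0K_m),\qquad \eta_K:K\to\W GK\to\W\hG K .
\]
The map $\eta_K$ carries $K^k$ into $\W\hG K^k$. For filtered $L$, the group $\hG\Sigma L$ is $\hF L$, obtained by applying $\hF$ in each degree.

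\section{Solving equations in towers of homotopy groups}

A \emph{tower} is a sequence $Y^0\leftarrow Y^1\leftarrow\cdots$ of based spaces or simplicial sets. We suppress the bonding maps from the notation.

\begin{definition}
A map of towers $\varphi:A\to W$ is \emph{excisive} if every square
\[
\begin{CD}
A^{k+1}@>>>W^{k+1}\\
@VVV @VVV\\
A^k@>>>W^k
\end{CD}
\]
is a homotopy pushout.
\end{definition}

By the pasting law, if $\varphi$ is excisive, then a map $\psi$ out of $W$ is excisive exactly when $\psi\varphi$ is.

\begin{definition}\label{complete}
Consider a rooted tree in which each vertex has a finite, possibly empty, ordered set of children. Give the root any level $\geq0$, and give the children of a vertex $v$ the level $\ell(v)+1$. A \emph{system} of degree $n\geq1$ over a tower $Y$ is a family of equations
\[
x_v=a_v\prod_{u\text{ a child of }v}g_u\cdot x_u,
\]
one for each vertex $v$ of such a tree. The unknowns are $x_v\in\pi_n(Y^{\ell(v)})$, and the coefficients are $a_v\in\pi_n(Y^{\ell(v)})$ and $g_u\in\pi_1(Y^{\ell(v)})$. The dot is the action of $\pi_1$, which is conjugation when $n=1$. The tower is \emph{complete} if every $Y^k$ is path connected and every system has exactly one solution.
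\end{definition}

Systems over a tower of groups are defined by the same formula, using conjugation.

\begin{proposition}\label{compare}
An excisive map $\varphi:A\to W$ of complete towers is a weak equivalence at every level.
\end{proposition}

\begin{proof}
Fix $n\geq1$ and let $M^k$ be the kernel of $\varphi:\pi_n(A^k)\to\pi_n(W^k)$. Consider the following two conditions, each required for all $k$.
\begin{itemize}
\item[$(S_n)$] Every $w\in\pi_n(W^k)$ is a finite product $\varphi(a)\prod_u\varphi(g_u)\cdot w_u$, with $a\in\pi_n(A^k)$, $g_u\in\pi_1(A^k)$ and $w_u\in\pi_n(W^{k+1})$.
\item[$(I_n)$] Every element of $M^k$ is a finite product $\prod_ug_u\cdot x_u$, with $g_u\in\pi_1(A^k)$ and $x_u\in M^{k+1}$.
\end{itemize}

Condition $(S_n)$ implies that $\varphi$ is surjective on $\pi_n$ at every level. Indeed, apply it to $w$, then to each $w_u$, and so on. This produces a system over $A$ whose image over $W$ has a solution $(w_v)$ with $w$ at the root. Let $(x_v)$ solve the system over $A$. Uniqueness over $W$ gives $\varphi(x_v)=w_v$.

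Condition $(I_n)$ implies that $\varphi$ is injective on $\pi_n$ at every level. Indeed, iterating it places any element of $M^k$ at the root of a solution to a system with all $a_v=1$. The only solution of that system is the trivial one.

We verify these conditions by induction. By van Kampen's theorem, $\pi_1(W^k)$ is the pushout of $\pi_1(A^k)\leftarrow\pi_1(A^{k+1})\to\pi_1(W^{k+1})$. Write an element as a product of elements from the two sides, and move those coming from $A^k$ to the front by conjugating the others. This gives $(S_1)$. Thus $\pi_1(W^{k+1})=\pi_1(A^{k+1})/M^{k+1}$, and the same pushout shows that $M^k$ is the normal closure of the image of $M^{k+1}$. This gives $(I_1)$.

For higher degrees, replace $\varphi$ by a levelwise inclusion of CW complexes. Suppose that $m\geq2$ and all the pairs $(W^k,A^k)$ are $(m-1)$-connected. Up to homotopy, $W^{k+1}$ is obtained from $A^{k+1}$ by attaching cells of dimension at least $m$. By excisiveness, $W^k$ is obtained from $A^k$ by attaching the same cells. The $m$-cells generate the first relative homotopy group under the action of $\pi_1$. Therefore:
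\begin{equation}\label{gen}
\begin{gathered}
\pi_m(W^k,A^k)\text{ is generated by the $\pi_1(A^k)$-translates}\\
\text{of the image of }\pi_m(W^{k+1},A^{k+1}).
\end{gathered}
\end{equation}

Now let $n\geq2$, and assume that $\varphi$ is bijective on $\pi_i$ for $i<n$ at every level. Then $\pi_n(W^k,A^k)$ is the cokernel of $\pi_n(A^k)\to\pi_n(W^k)$, so \eqref{gen} with $m=n$ gives $(S_n)$. Hence all the pairs are $n$-connected. The boundary map $\pi_{n+1}(W^k,A^k)\to M^k$ is surjective and equivariant, so \eqref{gen} with $m=n+1$ gives $(I_n)$.
\end{proof}

Next we exhibit two kinds of complete towers. The homotopy in the first proof is an infinite vertical concatenation of the type used in \cite{EK,Bseq}.

\begin{lemma}\label{geom}
Let $Y^0\supseteq Y^1\supseteq\cdots$ be path-connected subspaces of a space that contain a point $y_0$ and cluster at $y_0$. Then this tower is complete.
\end{lemma}

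\begin{proof}
Fix a system of degree $n$, with root $v_0$. For each vertex $v$, choose disjoint closed boxes $Q_u\subseteq(0,1)^n$ indexed by its children, and a map
\[
e_v:I^n\setminus\bigcup_u\operatorname{int}Q_u\to Y^{\ell(v)}
\]
sending $\partial I^n$ and each $\partial Q_u$ to $y_0$. We choose these so that filling each $Q_u$ with a rescaled $n$-loop $h_u$ yields a representative of $a_v\prod_ug_u\cdot[h_u]$. The usual pictures of the product and of the $\pi_1$-action provide such a choice.

Put $B_{v_0}=I^n$. If $u$ is a child of $v$, let $B_u\subseteq\operatorname{int}B_v$ be the image of $Q_u$ under the rescaling $I^n\to B_v$. Let $C_j$ be the union of the finitely many boxes $B_v$ of level $j$, and let $C=\bigcap_{j\geq \ell(v_0)}C_j$. Define $f:I^n\to Y^{\ell(v_0)}$ to be $y_0$ on $C$ and the rescaled map $e_v$ on $B_v\setminus\bigcup_u\operatorname{int}B_u$.

Near a point outside $C$, the map $f$ is glued from finitely many continuous maps. A point of $C$ lies in the interior of every $C_j$, and $f(C_j)\subseteq Y^j$. Hence $f$ is continuous. The classes of the restrictions $f|_{B_v}:B_v\to Y^{\ell(v)}$ solve the system.

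Let $(x_v)$ be any solution, with representatives $h_v$. Let $f^{(j)}$ agree with $f$ outside $C_j$ and with the rescaled $h_v$ on each box $B_v$ of level $j$. Thus $f^{(\ell(v_0))}=h_{v_0}$. The equations of level $j$ give a homotopy from $f^{(j)}$ to $f^{(j+1)}$ that is stationary outside the interiors of these boxes and keeps $C_j$ inside $Y^j$.

Perform these homotopies successively on time intervals converging to $1$, and use $f$ at time $1$. Near a point outside $C$, the result is eventually stationary. For each $j$, it keeps $C_j$ in $Y^j$ from the time $f^{(j)}$ is reached, so it is also continuous at $C\times\{1\}$. Hence $x_{v_0}=[f]$. Applying this to the subtree rooted at each vertex proves uniqueness.
\end{proof}

\begin{lemma}\label{solve}
For a filtered set $S$, every system over the tower of groups $\hF(S^k)$ has exactly one solution.
\end{lemma}

\begin{proof}
In any solution, $p_l(x_v)=1$ when $\ell(v)\geq l$. The equations then determine all other $p_l(x_v)$ by downward induction on the level. As $l$ is arbitrary, there is at most one solution.

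For existence, represent the coefficients in each equation of level $k$ by words in $S^k$. Start with the symbol $x_v$ and repeatedly replace every unknown by the right side of its equation. The positions occupied by letters form an increasing sequence of linearly ordered sets. Let $w_v$ be their union, with its letters. Only finitely many of the inserted coefficient words come from levels below $l$. So only finitely many positions of $w_v$ carry letters outside $S^l$, and $w_v$ is a word in $S^{\ell(v)}$. By construction, $w_v=a_v\prod_ug_uw_ug_u^{-1}$.
\end{proof}

\begin{lemma}\label{alg}
Let $K$ be a filtered reduced simplicial set. Then the tower $\W\hG K^k$ is complete and $\eta_K$ is excisive.
\end{lemma}

\begin{proof}
Fix a system of degree $m+1$. Represent its coefficients by $\alpha_v\in Z_m(\hG K^{\ell(v)})$ and vertices $\gamma_u$ of $\hG K^{\ell(u)-1}$. We also write $\gamma_u$ for the degeneracies of this vertex. By Lemma \ref{solve}, there is a unique solution in simplicial degree $m$ to
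\[
\xi_v=\alpha_v\prod_u\gamma_u\xi_u\gamma_u^{-1}.
\]
If $m\geq1$, the elements $d_i\xi_v$ solve the corresponding system with every $\alpha_v$ replaced by $1$, so they are trivial. Thus the $\xi_v$ are cycles, and their classes solve the given system.

Suppose that cycles $\zeta_v$ represent another solution. Then there are $\beta_v\in N_{m+1}(\hG K^{\ell(v)})$ such that
\[
\zeta_v=(d_0\beta_v)\,\alpha_v\prod_u\gamma_u\zeta_u\gamma_u^{-1}.
\]
Use Lemma \ref{solve} in simplicial degree $m+1$ to solve
\[
\lambda_v=\beta_v\,(s_0\alpha_v)\prod_u\gamma_u\lambda_u\gamma_u^{-1}.
\]
Applying face maps and using uniqueness, we find that $d_0\lambda_v=\zeta_v$, $d_1\lambda_v=\xi_v$, and $d_i\lambda_v=1$ for $i\geq2$. Hence $\lambda_v(s_0\xi_v)^{-1}$ lies in $N_{m+1}(\hG K^{\ell(v)})$ and has boundary $\zeta_v\xi_v^{-1}$. The two solutions are therefore equal, and the tower is complete.

By Lemma \ref{freeprod}, in each degree $m$ there is a free group $\Phi$ with
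\[
(GK^k)_m=(GK^{k+1})_m*\Phi,\qquad(\hG K^k)_m=(\hG K^{k+1})_m*\Phi .
\]
The nerve of a free product is weakly equivalent to the wedge of the nerves. So the nerves of these four groups form a homotopy pushout square. Diagonals preserve degreewise homotopy pushouts, and hence $\W GK^k\to\W\hG K^k$ is an excisive map of towers. Since each $K^k\to\W GK^k$ is a weak equivalence, $\eta_K$ is excisive.
\end{proof}

\begin{theorem}\label{completion}
Let $f:K\to K'$ be an excisive map of filtered reduced simplicial sets, and suppose that $K'$ is complete. Then both maps
\[
K'\xrightarrow{\ \eta_{K'}\ }\W\hG K'\xleftarrow{\ \W\hG f\ }\W\hG K
\]
are weak equivalences at every level.
\end{theorem}

\begin{proof}
By Lemma \ref{alg}, all three towers are complete and $\eta_{K'}$ is excisive. Both $\eta_K$ and $\W\hG f\circ\eta_K=\eta_{K'}\circ f$ are excisive, so $\W\hG f$ is excisive. Apply Proposition \ref{compare} twice.
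\end{proof}

\begin{corollary}\label{unique}
If a tower $A$ of path-connected spaces admits excisive maps to complete towers $Y$ and $Z$, then $Y^0$ and $Z^0$ are weakly equivalent.
\end{corollary}

\begin{proof}
Let $\operatorname{Tel}A$ be the reduced mapping telescope of the simplicial sets $RA^k$, filtered by its tails. It is a filtered reduced simplicial set, naturally levelwise equivalent to $A$. Apply Theorem \ref{completion} to $\operatorname{Tel}A\to\operatorname{Tel}Y$ and $\operatorname{Tel}A\to\operatorname{Tel}Z$. Both $Y^0$ and $Z^0$ are then weakly equivalent to $\W\hG\operatorname{Tel}A$.
\end{proof}

Let $K$ be a CW complex with connected subcomplexes $K=K^0\supseteq K^1\supseteq\cdots$ whose intersection is the base vertex. Let $K^\sharp$ be the same set with a coarser topology: an open set of $K$ remains open if it misses the basepoint or contains some $K^k$.

\begin{lemma}\label{sharp}
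The tower $(K^k)^\sharp$ is complete, and the identity maps $K^k\to(K^k)^\sharp$ form an excisive map.
\end{lemma}

\begin{proof}
The $(K^k)^\sharp$ are path-connected subspaces of $K^\sharp$ that cluster at the basepoint, so Lemma \ref{geom} applies. By the definition of its topology, $(K^k)^\sharp$ is the pushout of $K^{k+1}\to(K^{k+1})^\sharp$ along the CW inclusion $K^{k+1}\subseteq K^k$.
\end{proof}

\begin{corollary}\label{wedge}
For every filtered reduced simplicial set $K$, the space $|K|^\sharp$ is weakly equivalent to $\W\hG K$. In particular, let $K_1,K_2,\dots$ be reduced simplicial sets. The loop space of the shrinking wedge of the $|K_j|$ is weakly equivalent to the degreewise free $\sigma$-product \cite{Eda} of the simplicial groups $GK_j$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{completion} to $K\to R(|K|^\sharp)$, using Lemma \ref{sharp}. For the second statement, filter $\bigvee_jK_j$ by the subcomplexes $\bigvee_{j>k}K_j$.
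\end{proof}

\section{Loop spaces of reduced suspensions are groups of infinite words}

To apply Theorem \ref{completion}, we need an excisive map from a tower of ordinary suspensions.

\begin{lemma}\label{excision}
Let $U^0\supseteq U^1\supseteq\cdots$ be open neighborhoods of $x_0$ in $X$, and let $n\geq1$. The canonical maps $\Sigma^n|\Sing U^k|\to\Sigma^n_XU^k$ form an excisive map of towers.
\end{lemma}

\begin{proof}
For a space $U$, put $T(U)=(U\times I^n)/(U\times\partial I^n)$. This space is covered by two open sets: $U\times(0,1)^n$, and the image of $U\times(I^n\setminus J)$, which is contracted by $\rho_s$. Their intersection is $U\times((0,1)^n\setminus J)$. It follows that $T$ preserves weak equivalences.

We first show that $T(U^k)\to\Sigma^n_XU^k$ is excisive. Write $U=U^k$ and $V=U^{k+1}$. Let $N\subseteq T(U)$ be the image of $V\times I^n\cup U\times(I^n\setminus J)$, and let $N'=N(V)\cap\Sigma^n_XU$. The set $O=(U\setminus\{x_0\})\times(0,1)^n$ is an open subspace of both $T(U)$ and $\Sigma^n_XU$. We have open covers
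\[
T(U)=N\cup O,\qquad \Sigma^n_XU=N'\cup O,\qquad\text{with }N\cap O=N'\cap O .
\]
By the pasting law, the right square below is a homotopy pushout.
\[
\begin{CD}
T(V)@>>>N@>>>T(U)\\
@VVV @VVV @VVV\\
\Sigma^n_XV@>>>N'@>>>\Sigma^n_XU
\end{CD}
\]
The horizontal maps in the left square are homotopy equivalences. Their inverses are induced by $\rho_1$, and the required homotopies by $\rho_s$. The inverse $N\to T(V)$ is continuous because it comes from a map that is continuous on $V\times I^n$ and constant on $U\times(I^n\setminus J)$. So the composite square is a homotopy pushout, as claimed.

It follows that the composite
\[
T(|\Sing U^k|)\to\Sigma^n|\Sing U^k|\to\Sigma^n_XU^k
\]
is excisive. The first map is excisive as well, since at every level it collapses the same subcomplex $T(\{x_0\})$. Hence the second map is excisive.
\end{proof}

\begin{proposition}\label{firstcount}
Let $X=U^0\supseteq U^1\supseteq\cdots$ be a base of open neighborhoods at $x_0$. The tower $Y^k=\Sigma^n_XU^k$ is complete, each $Y^k$ is $(n-1)$-connected, and the maps
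\[
RY^k\to\W\hG RY^k\leftarrow\W\hG(\Sigma^n\Sing U^k)
\]
are weak equivalences.
\end{proposition}

\begin{proof}
The spaces $Y^k$ are path connected and cluster at $\x$, so the tower is complete by Lemma \ref{geom}. The maps of Lemma \ref{excision} are adjoint to an excisive map $\Sigma^n\Sing U^k\to RY^k$ of filtered reduced simplicial sets. Theorem \ref{completion} gives the weak equivalences. The complex $\Sigma^n\Sing U^k$ has only the base simplex in dimensions below $n$. Thus $\hG(\Sigma^n\Sing U^k)$ is trivial in degrees below $n-1$, and $Y^k$ is $(n-1)$-connected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Each $A\in\scrk$ is first countable. Proposition \ref{firstcount}, with $n=1$ and $k=0$, gives weak equivalences
\[
R\Sigma A\to\W\hG R\Sigma A\leftarrow\W\hF(A).
\]
The words in the middle term are those for which, given any neighborhood $U$ of $x_0$ in $A$, all but finitely many positions carry simplices of $\Sigma_AU$. This condition does not involve the choice of a neighborhood base, and it is preserved by based maps. So the diagram is natural in $A$.

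Directed colimits of simplicial sets preserve weak equivalences. Using Lemma \ref{compact}, we obtain weak equivalences
\begin{equation}\label{zigzag}
\Sing\Sigma X\leftarrow\varinjlim_{A\in\scrk}R\Sigma A\to\varinjlim_{A\in\scrk}\W\hG R\Sigma A\leftarrow\W\hF(X).
\end{equation}
They are natural in $X$, because maps of Hausdorff spaces carry compact metrizable subspaces to compact metrizable subspaces. This proves the first statement and the formula for homotopy groups.

For homology, the degreewise nerve gives a spectral sequence
\[
E^2_{a,b}=\pi_a\big(H_b(\hF_\bullet(X))\big)\Longrightarrow H_{a+b}(\Sigma X).
\]
The row $b=0$ is concentrated at $a=0$. The rows $b\geq2$ vanish, since each $\hF_m(X)$ is locally free and group homology commutes with directed unions. The remaining row is $\pi_a(\hF(X)^{\mathrm{ab}})$.
\end{proof}

\begin{remark}\label{compat}
The maps in \eqref{zigzag} commute with the canonical maps from $\Sigma\Sing X$ to the four terms. Therefore $E:\pi_i(X)\to\pi_{i+1}(\Sigma X)$ corresponds to the composite
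\[
\pi_i(\Sing X)\to\pi_{i+1}(\Sigma\Sing X)\to\pi_{i+1}(\W\hF(X)).
\]
\end{remark}

\begin{example}
If $X$ is totally path disconnected, every singular simplex is constant, and $\hF(X)$ is a constant simplicial group. Hence $\Sigma X$ is aspherical with fundamental group $\hF_0(X)$. When $X$ is first countable at $x_0$, this description of the fundamental group is the one in \cite{CH}.
\end{example}

\section{Stabilizing reduced suspensions}

For a tower $Y$, define a spectrum
\[
D(Y)=\holim_k\Sigma^\infty(Y^0/Y^k),
\]
where the quotients are homotopy cofibers. An excisive map induces equivalences on these cofibers, and hence on $D$. Levelwise simplicial suspension of $Y$ suspends $D(Y)$. There is a natural map $\pi_i(Y^0)\to\pi_iD(Y)$.

\begin{lemma}\label{range}
Let $Y$ be a complete tower of $(c-1)$-connected spaces, where $c\geq1$. Then $\pi_i(Y^0)\to\pi_iD(Y)$ is bijective for $i\leq2c-2$ and surjective for $i=2c-1$.
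\end{lemma}

\begin{proof}
By the classical Freudenthal theorem, applied to CW approximations, $\pi_i(Y^k)\to\pi_i^s(Y^k)$ is bijective for $i\leq2c-2$ and surjective for $i=2c-1$. Every system $x_k=a_kx_{k+1}$, indexed by a ray, has a unique solution in the groups $\pi_i(Y^k)$. Uniqueness gives $\varprojlim\pi_i^s(Y^k)=0$ for $i\leq2c-2$. Solvability passes to quotients and gives $\varprojlim^1\pi_i^s(Y^k)=0$ for $i\leq2c-1$. By the Milnor exact sequence, $\holim_k\Sigma^\infty Y^k$ is $(2c-2)$-connected. The fiber sequence
\[
\holim_k\Sigma^\infty Y^k\to\Sigma^\infty Y^0\to D(Y)
\]
now shows that $\pi_i^s(Y^0)\to\pi_iD(Y)$ is bijective for $i\leq2c-2$ and surjective for $i=2c-1$.
\end{proof}

The next lemma is the usual deformation onto the Eilenberg subcomplex, with control near $x_0$. The \emph{track} of a simplex under a homotopy is the subset of $X$ that it sweeps out.

\begin{lemma}\label{eilenberg}
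Suppose that $X$ is sequentially $(c-1)$-connected at $x_0$. Let $K\subseteq\Sing X$ consist of the simplices that map their $(c-1)$-skeleton to $x_0$. Let $L\subseteq\Sing X$ be the based subcomplex generated by a family of simplices of bounded dimension that clusters at $x_0$. Then there is a homotopy $H:L\times\Delta^1\to\Sing X$ from the inclusion to a map into $K$, stationary on $L\cap K$, for which the tracks of the nondegenerate simplices cluster at $x_0$.

Moreover, the inclusion $\hF(X;K)\to\hF(X)$ is a weak equivalence.
\end{lemma}

\begin{proof}
We define the adjoint map $|L|\times I\to X$ by induction on skeleta, taking it to be stationary on simplices of $K$. Suppose that it is defined, with clustering tracks, below dimension $j$. For each nondegenerate $j$-simplex $\sigma\notin K$ of $L$, we have a map on $\Delta^j\times\{0\}\cup\partial\Delta^j\times I$.

These maps cluster at $x_0$. To see this, note that the simplices $\sigma$ cluster, and that only finitely many lower nondegenerate simplices have tracks leaving a given neighborhood of $x_0$. Each of these lower simplices has a point other than $x_0$ in its image, and so it lies in only finitely many $\sigma$.

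If $j<c$, send $\Delta^j\times\{1\}$ to $x_0$. This gives a clustering family of maps on the spheres $\partial(\Delta^j\times I)$, which we fill by sequential connectedness. If $j\geq c$, extend using a retraction of $\Delta^j\times I$ onto $\Delta^j\times\{0\}\cup\partial\Delta^j\times I$. In both cases the new tracks cluster at $x_0$. This constructs $H$.

For $t\in(\Delta^1)_m$, substituting $H(\sigma,t)$ for each $\sigma\in L_m$ preserves clustering. Hence $H$ induces a homotopy
\[
\hF(X;L)\times\Delta^1\to\hF(X)
\]
from the inclusion to a map into $\hF(X;K)$, stationary on $\hF(X;L\cap K)$. Given a finite subcomplex $B\subseteq\hF(X)$, choose words representing its nondegenerate simplices, with letters in $K$ whenever possible. Let $L$ be generated by their letters. The homotopy deforms $B$ into $\hF(X;K)$ relative to $B\cap\hF(X;K)$. Both simplicial groups are Kan complexes, so the inclusion is a weak equivalence.
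\end{proof}

\begin{proof}[Proof of Theorem \ref{freud}]
Let $K$ be as in Lemma \ref{eilenberg}. Since $X$ is $(c-1)$-connected, $K\to\Sing X$ is a weak equivalence. Fix a shrinking filtration $X^k$ of $X$, and filter $K$ by $P^k=K\cap\Sing X^k$. Each $P^k$ is $(c-1)$-connected, with $\pi_i(P^k)=\pi_i(X^k,x_0)$ for $i\geq c$. Lemma \ref{geom}, applied to the path components of $x_0$ in the $X^k$, shows that the tower $P$ is complete.

By Lemma \ref{alg}, the tower $\W\hF P^k$ is complete and receives an excisive map from $\Sigma P^k$. Its terms are $c$-connected, because $\hF P^k$ is trivial in degrees below $c$. We have a commutative diagram
\[
\begin{CD}
\pi_i(P^0)@>>>\pi_{i+1}(\Sigma P^0)@>>>\pi_{i+1}(\W\hF P^0)\\
@VVV @VVV @VVV\\
\pi_iD(P)@>\cong>>\pi_{i+1}D(\Sigma P)@>\cong>>\pi_{i+1}D(\W\hF P).
\end{CD}
\]
By Lemma \ref{range}, the left map is bijective for $i\leq2c-2$ and surjective for $i=2c-1$. By the same lemma with $c+1$ in place of $c$, the right map is bijective for $i\leq2c-1$. So the composite along the top is bijective for $i\leq2c-2$ and surjective for $i=2c-1$.

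As the shrinking filtration varies, $P^0=K$ stays fixed, and the directed union of the groups $\hF P^0$ is $\hF(X;K)$. Hence $\pi_i(K)\to\pi_{i+1}(\W\hF(X;K))$ is bijective and surjective in the same ranges. By Lemma \ref{eilenberg} and Remark \ref{compat}, this map is $E$.

It remains to prove sequential connectedness. Let $f_m:S^j\to\Sigma X$, $m\in\bbn$, cluster at $\x$, where $0\leq j\leq c$. By Lemma \ref{compact}, we may assume that $f_m$ has image in $\Sigma A_m$, with sets $A_m\in\scrk$ clustering at $x_0$. If $j=0$, we are done, because each $\Sigma A_m$ is path connected.

If $j\geq1$, use Theorem \ref{main} to represent $[f_m]\in\pi_j(\Sigma A_m)$ by a cycle $w_m\in\hF_{j-1}(A_m)$, written as a word with letters in $A_m$. Together the letters of all these words cluster at $x_0$, and each letter occurs in only finitely many $w_m$. Apply Lemma \ref{eilenberg} to the subcomplex they generate. Let $X_m$ be the union of $A_m$ and the tracks of the letters of $w_m$. The sets $X_m$ cluster at $x_0$.

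Within $\hF(X_m)$, the homotopy carries $w_m$ to a word with letters in $K_{j-1}$. This word is empty, since $j-1<c$. By the naturality in Theorem \ref{main}, $f_m$ is null-homotopic in $\Sigma X_m$. These null-homotopies have images in the sets $\Sigma_XX_m$, which cluster at $\x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stable}]
The case $j=0$ of the preceding argument uses no hypothesis on the connectedness of $X$. So $\Sigma X$ is sequentially $0$-connected, as was also shown in \cite{BG}. By Theorem \ref{freud} and induction, $\Sigma^nX$ is sequentially $(n-1)$-connected. The same theorem shows that $E$ is bijective on $\pi_{n+k}(\Sigma^nX)$ when $n+k\leq2n-2$.

Given a neighborhood base $U^j$, put $U^0=X$ and $Y^j=\Sigma^n_XU^j$. By Proposition \ref{firstcount}, this is a complete tower of $(n-1)$-connected spaces. For $n\geq k+2$, Lemmas \ref{range} and \ref{excision} give
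\[
\pi_{n+k}(\Sigma^nX)\cong\pi_{n+k}D(Y)\cong\pi_{n+k}D(\Sigma^n\Sing U)\cong\pi_kD(\Sing U).
\]
The stated sequence is the Milnor exact sequence for the last group.
\end{proof}

By Lemma \ref{compact}, the stable groups of an arbitrary Hausdorff space are the direct limits of those of its compact metrizable subspaces, to which the exact sequence applies.

\begin{example}
Let $X$ be the unreduced cone on $\bbe_0$, based at $(\infty,0)$, and let $U^j=\{j,j+1,\dots,\infty\}\times[0,1/j)$. Write $\pi_k^s$ for the $k$-th stable stem. Since $X$ is contractible and $U^j$ has contractible path components, $\pi^s_{k+1}(X,U^j)\cong\bigoplus_{i\geq j}\pi^s_k$. The bonding maps are the inclusions. Therefore
\[
\pi_{n+k}(\Sigma^nX)\cong\prod_{\bbn}\pi_k^s\Big/\bigoplus_{\bbn}\pi_k^s\qquad(n\geq k+2).
\]
\end{example}

\section{Completed spheres are reduced suspensions}

Our last examples are one-point compactifications of mapping telescopes. Karimov and Repov\v{s} \cite{KR} used spaces of this kind to construct noncontractible Peano continua with trivial homotopy groups.

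We need the following properties of the Bousfield--Kan $p$-completion \cite[Chapter VI]{BK}. It is functorial and preserves finite products up to weak equivalence. For a simply connected space $Y$ with finitely generated homotopy groups, the map $Y\to Y^\wedge_p$ is an isomorphism on mod $p$ homology, and $\pi_i(Y^\wedge_p)\cong\pi_i(Y)\otimes\bbz_p$ naturally.

\begin{proof}[Proof of Theorem \ref{padic}]
Let $T$ be the reduced mapping telescope of a sequence
\[
S^{n-1}\leftarrow S^{n-1}\leftarrow S^{n-1}\leftarrow\cdots
\]
of cellular maps of degree $p$. Filter it by its tails $T^k$, and put $X=T^\sharp$. This space is Hausdorff, and it is compact because only finitely many cells lie outside each $T^k$. It is the union of a sequence of finite connected $n$-complexes that contain $x_0$ and cluster at $x_0$. Concatenating loops that fill these complexes gives a surjection $I\to X$. So $X$ is a Peano continuum by the Hahn--Mazurkiewicz theorem, and it has dimension $n$ by the countable sum theorem.

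Put $K^k=\Sigma T^k$ and $K=K^0$. Both $\Sigma X$ and $K^\sharp$ are the one-point compactification of $(T\setminus\{x_0\})\times(0,1)$, so they are homeomorphic. Each $K^k$ is homotopy equivalent to $S^n$, and each inclusion $K^{k+1}\to K^k$ corresponds to the map $d:S^n\to S^n$ of degree $p$. Let $Z^k=(K^k)^\wedge_p$. We show that $Z$ is complete and that $K^k\to Z^k$ is excisive. Lemma \ref{sharp} and Corollary \ref{unique}, applied to the singular replacement of the tower $K^k$, then give the weak equivalence between $\Sigma X$ and $Z^0\simeq(S^n)^\wedge_p$.

Fix $i$, and let $\theta$ be the endomorphism of $M=\pi_i(S^n)\otimes\bbz_p$ induced by $d$. The direct telescope of $d$ is the localization $S^n[1/p]$, whose homotopy groups have no $p$-torsion. Hence $\theta$ is nilpotent on the finite torsion subgroup of $M$. The quotient of $M$ by its torsion is nonzero only for $i=n$ and, if $n$ is even, for $i=2n-1$. In these cases $\theta$ acts on it by $p$ and $p^2$, respectively. Thus $\theta^r(M)\subseteq pM$ for some $r$.

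Since the $Z^k$ are simply connected, a system has the form $x_v=a_v+\sum_u\theta(x_u)$. Its unique solution is the $p$-adically convergent series
\[
x_v=\sum_{j\geq0}\theta^j\Big(\sum_u a_u\Big),
\]
where the inner sum is over the finitely many descendants $u$ of $v$ with $\ell(u)=\ell(v)+j$, including $v$ itself when $j=0$. So $Z$ is complete.

The map $d$ is an isomorphism on homotopy groups after inverting $p$, and therefore so is its completion. It follows that $H_*(K^k,K^{k+1})$ and $H_*(Z^k,Z^{k+1})$ are $p$-primary torsion groups. The map between the two relative chain complexes is a mod $p$ homology isomorphism. The homology of its mapping cone is then $p$-primary torsion with multiplication by $p$ bijective, so it vanishes. Thus the homotopy pushout of $K^k\leftarrow K^{k+1}\to Z^{k+1}$ maps to $Z^k$ by an integral homology isomorphism. Both spaces are simply connected, so this map is a weak equivalence. This proves excisiveness.

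Now let $n=3$. The space $Z^0\simeq(S^3)^\wedge_p$ is a $2$-connected H-space, and $H^3(Z^0;\bbq)=\operatorname{Hom}(\bbz_p,\bbq)$. Given $m$, choose $\bbz$-linearly independent elements $a_1,\dots,a_m\in\pi_3(Z^0)=\bbz_p$ and classes $\lambda_1,\dots,\lambda_m\in H^3(Z^0;\bbq)$ with $\lambda_i(a_j)=\delta_{ij}$. Multiplying representatives of the $a_j$ gives a map $\mu:(S^3)^m\to Z^0$. The class $\mu^*\lambda_i$ is the generator coming from the $i$-th factor. Hence $\mu^*(\lambda_1\smile\cdots\smile\lambda_m)\neq0$.
\end{proof}

Products of positive-degree classes vanish in the suspension of a CW complex. Taking $m=2$ above, we see that the local freeness of $\pi_1(\Sigma X)$ has no direct analogue for the whole homotopy type.

\begin{corollary}
There are a $3$-dimensional based Peano continuum $X$ and a map $S^3\times S^3\to\Sigma X$ that does not factor, up to homotopy, through the suspension of any CW complex.
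\end{corollary}

\end{document}
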